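\documentclass[a4paper,oneside,12pt]{article}
\usepackage[titletoc,toc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ho}{\mathcal{H}\mathrm{o}(\C,\W)}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathit{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mr}[1]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\title{A localization of bicategories via generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
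\maketitle

\begin{abstract}
Let $\W$ be a family of arrows of a bicategory $\C$ which contains the identities, has the 3 for 2 property and is generated by its sections and retractions. A theorem of Descotte, Dubuc and Szyld states that the homotopies with respect to $\W$ yield the 2-cells of a strict localization of $\C$. We give a short and self-contained proof. For each section-retraction pair we adjoin to $\C$ one invertible 2-cell, subject to one equation. The universal property follows by induction on terms, and it identifies the resulting bicategory with the bicategory of homotopies. In particular we obtain a presentation of the latter by generators and relations.
\end{abstract}

\section{Introduction}

To localize a bicategory $\C$ at a family $\W$ of arrows is to turn these arrows into equivalences in a universal way. Pronk \cite{Pronk} did this by extending to bicategories the calculus of fractions of Gabriel and Zisman \cite{GZ}, a method which adds new arrows to $\C$. Quillen's treatment of the fibrant-cofibrant objects of a model category \cite{Quillen} shows that new arrows are sometimes unnecessary. As Szyld explains in \cite{Szyld}, what makes this possible is that the weak equivalences between such objects are composites of sections and retractions.

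The corresponding result in dimension 2 is due to Descotte, Dubuc and Szyld \cite{DDS}. They define a bicategory $\Ho$, with the objects and arrows of $\C$ and with classes of finite sequences of homotopies as 2-cells, together with a 2-functor $\C \mr{i} \Ho$. Their main theorem \cite[Th.~3.53]{DDS}, which is Theorem~\ref{main} below, is the following.

\smallskip

\emph{Suppose that $\W$ contains the identities and has the 3 for 2 property, and that each of its arrows is isomorphic to a composite of sections and retractions belonging to $\W$. Then $i$ sends $\W$ to equivalences and, for every bicategory $\D$, precomposition with $i$ is an isomorphism from $\Hom(\Ho,\D)$ onto the full subbicategory of $\Hom(\C,\D)$ on the pseudofunctors which send $\W$ to equivalences.}

\smallskip

The proof in \cite{DDS} starts from the homotopies. A calculus for them is developed, and the bicategory axioms are checked with it. The extension property is proved first for 2-functors and then for pseudofunctors. The second step goes through an auxiliary bicategory $\C_F$, which has a universal property of its own and makes it necessary to replace equivalences by the weaker quasiequivalences. The results of \cite{DDS} are applied to model bicategories in \cite{DDS2}. Dubuc and Girabel \cite{DG} treat the case of a category $\C$ and 2-functors between 2-categories, again starting from the homotopies.

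In this paper we prove the universal property before any homotopy is mentioned. If $rs\cong\id$, all that $r$ and $s$ lack in order to be equivalences is an invertible 2-cell $sr\Rightarrow\id$, and we adjoin it.

\smallskip

\noindent{\bf The bicategory $\LL$ and the 2-functor $\C\mr{j}\LL$.}
For each invertible 2-cell $\beta\colon rs\Rightarrow\id$ with $r$ or $s$ in $\W$, we add freely to $\C$ an invertible 2-cell
\[
e\colon sr\Rightarrow\id \qquad\text{such that}\qquad r*e=\beta*r
\]
(associators and unitors being understood). Wherever $r$ becomes an equivalence, this equation has exactly one solution. For this reason pseudofunctors and pseudonatural transformations extend uniquely to $\LL$ (Propositions~\ref{functors} and~\ref{transf}), so that $j$ is a strict localization (Theorem~\ref{Lloc}).

\smallskip

It remains to recognize $\LL$ as $\Ho$ (Proposition~\ref{comparison}). Every 2-cell of $\LL$ comes from a sequence of homotopies, because the generators do. Two sequences are identified in \cite{DDS} when they have the same value under all pseudofunctors which send $\W$ to equivalences, and by the universal property it is enough to test with $j$. Thus the bicategory axioms for $\Ho$ need no verification. The reduction to 2-functors and the bicategory $\C_F$ disappear, and quasiequivalences are mentioned only to match the wording of the definition in \cite{DDS}. We also bypass the intermediate statement for arbitrary families, \cite[Th.~3.42]{DDS}, which is not reproved here.

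No result of \cite{DDS} is assumed, but we take three ideas from that paper: the twisted composition $*_F$, the cylinder attached to a section-retraction pair in \cite[Prop.~3.51]{DDS} (see \cite{Szyld} for dimension 1), and the cancellation of an equivalence in order to check naturality, from the proof of \cite[Th.~3.42]{DDS}. Presentations in dimension 2 are a standard tool \cite{Street}. The equation above is a triangle identity, and freely adding 2-cells subject to such identities is familiar from \cite{SS} and \cite{DPP}. Our contribution is the observation that this presentation gives $\Ho$, and the proof which results from it.

\section{Preliminaries on bicategories}

We refer to \cite{Leinster} for the basic definitions, and record only the notation and the axioms which enter the computations. As usual, $\C$ is taken to be small in some universe.

Arrows are composed by juxtaposition. For 2-cells, $\circ$ is the vertical and $*$ the horizontal composition, and an arrow $f$ also stands for its identity 2-cell. In every bicategory the associator and the unitors are written
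\[
a\colon (hg)f\Rightarrow h(gf),\qquad \lambda\colon \id\,f\Rightarrow f,\qquad \rho\colon f\,\id\Rightarrow f .
\]
The indices of structural 2-cells are omitted.

\begin{para}{\bf Pseudofunctors.}
A pseudofunctor $\C\mr{F}\D$ consists of a map on objects, functors $\C(X,Y)\to\D(FX,FY)$, and invertible 2-cells $\phi\colon Fg\,Ff\Rightarrow F(gf)$ and $\xi\colon\id_{FX}\Rightarrow F\id_X$. Given arrows $f,f'\colon X\to Y$ and $g,g'\colon Y\to Z$ of $\C$, and arbitrary 2-cells $x\colon Ff\Rightarrow Ff'$ and $y\colon Fg\Rightarrow Fg'$ of $\D$, we put
\[
y*_Fx=\phi\circ(y*x)\circ\phi^{-1}\colon F(gf)\Rightarrow F(g'f').
\]
The axioms can then be written as follows.

\smallskip
\noindent{\bf P1.} $F(\nu*\mu)=F\nu*_FF\mu$.

\noindent{\bf P2.} $Fa=q\circ a\circ p^{-1}$, where $p=\phi\circ(\phi*Ff)$ and $q=\phi\circ(Fh*\phi)$.

\noindent{\bf P3.} $F\lambda=\lambda\circ u^{-1}$ and $F\rho=\rho\circ v^{-1}$, where $u=\phi\circ(\xi*Ff)$ and $v=\phi\circ(Ff*\xi)$.

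\smallskip
\noindent We call $F$ a \emph{2-functor} when all the $\phi$ and $\xi$ are identities.
\end{para}

\begin{para}{\bf Transformations and modifications.}\label{hom}
A pseudonatural transformation $\theta\colon F\Rightarrow G$ consists of arrows $\theta_X\colon FX\to GX$ and invertible 2-cells $\theta_f\colon Gf\,\theta_X\Rightarrow\theta_Y\,Ff$. It satisfies a unit axiom, which expresses $\theta_{\id}$ in terms of $\xi$, and the two axioms below. In the first one the associators of $\D$ are not displayed.

\smallskip
\noindent{\bf T1.} $\theta_{gf}=(\theta_Z*\phi)\circ(\theta_g*Ff)\circ(Gg*\theta_f)\circ(\phi^{-1}*\theta_X)$, for $X\mr{f}Y\mr{g}Z$.

\noindent{\bf T2.} $\theta_{f'}\circ(G\gamma*\theta_X)=(\theta_Y*F\gamma)\circ\theta_f$, for $\gamma\colon f\Rightarrow f'\colon X\to Y$.

\smallskip
\noindent A modification $m\colon\theta\to\theta'$ is a family of 2-cells $m_X\colon\theta_X\Rightarrow\theta'_X$ such that $\theta'_f\circ(Gf*m_X)=(m_Y*Ff)\circ\theta_f$ for every arrow $f$. Notice that {\bf T2} is the only one of these conditions in which the 2-cells of $\C$ occur. Pseudofunctors, transformations and modifications form a bicategory $\Hom(\C,\D)$, all of whose structure is computed in $\D$ from the components $\theta_X$, $\theta_f$, $m_X$.
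\end{para}

\begin{para}{\bf Equivalences.}\label{equiv}
An arrow $w$ is an \emph{equivalence} if $w'w\cong\id$ and $ww'\cong\id$ for some $w'$. Equivalences are stable under composition, under isomorphism and under pseudofunctors. If $rs\cong\id$ and one of $r,s$ is an equivalence, then so is the other. Composition with an equivalence is an equivalence of hom-categories, and in particular it is full and faithful. Consequently:

\smallskip
\emph{If $Fw$ is an equivalence, then each 2-cell $F(wd_0)\Rightarrow F(wd_1)$ equals $Fw*_Fc$ for a unique $c\colon Fd_0\Rightarrow Fd_1$, and $c$ is invertible if the given 2-cell is.}
\end{para}

\begin{definition}
A pseudofunctor \emph{inverts} $\W$ if it sends each arrow of $\W$ to an equivalence. Such pseudofunctors span a full subbicategory $\Hom_\W(\C,\D)$ of $\Hom(\C,\D)$. A \emph{strict localization} of $\C$ at $\W$ is a pseudofunctor $\C\mr{j}\E$ which inverts $\W$ and for which
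\[
j^*\colon\Hom(\E,\D)\longrightarrow\Hom_\W(\C,\D)
\]
is an isomorphism of bicategories for every bicategory $\D$.
\end{definition}

\section{The homotopy bicategory}

An arrow is \emph{split} if it is one of the two members of a pair $r,s$ with $rs\cong\id$. Throughout this section $\W$ is a family of arrows of $\C$ which contains the identities and satisfies:

\smallskip
\noindent{\bf S.} Each arrow of $\W$ is isomorphic to a composite of split arrows of $\W$.

\smallskip
\noindent The 3 for 2 property will be needed only when we come to homotopies.

\begin{definition}
A \emph{splitting} $\sigma=(s,r,\beta)$ consists of arrows $X\mr{s}Y\mr{r}X$, at least one of them in $\W$, and an invertible 2-cell $\beta\colon rs\Rightarrow\id_X$. It determines an invertible 2-cell of $\C$,
\[
\kappa_\sigma=\rho^{-1}\circ\lambda\circ(\beta*r)\circ a^{-1}\colon\ r(sr)\Rightarrow r\,\id_Y .
\]
\end{definition}

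\noindent{\bf The bicategory $\LL$ and the 2-functor $\C\mr{j}\LL$.}
The objects, the arrows, the identity arrows and the composition of arrows of $\LL$ are those of $\C$. To obtain the 2-cells, take a symbol $j\mu\colon f\Rightarrow g$ for each 2-cell $\mu\colon f\Rightarrow g$ of $\C$, and two symbols
\[
e_\sigma\colon sr\Rightarrow\id_Y,\qquad \bar e_\sigma\colon\id_Y\Rightarrow sr
\]
for each splitting $\sigma$. A \emph{term} is a formal expression built from these symbols with $\circ$ and $*$, following the usual rules for sources and targets. Inside a term, an arrow stands for the symbol of its identity 2-cell.

\begin{definition}
The 2-cells of $\LL$ are the terms, modulo the least equivalence relation which is compatible with $\circ$ and $*$ and contains all the well-formed instances of the following equations.

\smallskip
\noindent{\bf R1.} $j\nu\circ j\mu=j(\nu\circ\mu)$ and $j\nu*j\mu=j(\nu*\mu)$.

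\noindent{\bf R2.} $(\zeta\circ\delta)\circ\gamma=\zeta\circ(\delta\circ\gamma)$, \ $\gamma\circ f=\gamma=f'\circ\gamma$, \ $(\delta'\circ\delta)*(\gamma'\circ\gamma)=(\delta'*\gamma')\circ(\delta*\gamma)$.

\noindent{\bf R3.} $ja\circ((\zeta*\delta)*\gamma)=(\zeta*(\delta*\gamma))\circ ja$, \ $j\lambda\circ(\id*\gamma)=\gamma\circ j\lambda$, \ $j\rho\circ(\gamma*\id)=\gamma\circ j\rho$.

\noindent{\bf R4.} The terms $e_\sigma\circ\bar e_\sigma$ and $\bar e_\sigma\circ e_\sigma$ equal the identities, and $r*e_\sigma=j\kappa_\sigma$.
\end{definition}

\begin{para}\label{Lbicat}
By {\bf R1} and {\bf R2} we have hom-categories and composition functors. The 2-cells $ja$, $j\lambda$, $j\rho$ are natural by {\bf R3}. By {\bf R1} they inherit from $\C$ their invertibility and the pentagon and triangle identities. So $\LL$ is a bicategory, and $j$ is a 2-functor which is the identity on objects and arrows. The invertible 2-cells $j\beta$ and $e_\sigma$ make both arrows of any splitting into equivalences of $\LL$. Hence, by {\bf S}, $j$ inverts $\W$.
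\end{para}

\noindent{\bf The universal property of $j$.}
We deal first with pseudofunctors and then with transformations, each time by induction on terms.

\begin{proposition}\label{functors}
If a pseudofunctor $\C\mr{F}\D$ inverts $\W$, then $F=F'j$ for a unique pseudofunctor $\LL\mr{F'}\D$.
\end{proposition}

\begin{proof}
The equation $F'j=F$ forces $F'$ to agree with $F$ on objects and arrows and to have the same $\phi$ and $\xi$. On 2-cells we must have
\begin{equation}\label{rec}
F'(j\mu)=F\mu,\qquad F'(\delta\circ\gamma)=F'\delta\circ F'\gamma,\qquad F'(\delta*\gamma)=F'\delta*_FF'\gamma,
\end{equation}
and therefore, by {\bf R4},
\begin{equation}\label{gen}
Fr*_FF'e_\sigma=F\kappa_\sigma,\qquad F'\bar e_\sigma=(F'e_\sigma)^{-1}.
\end{equation}
We have $Fr\,Fs\cong\id$ and one of $Fr,Fs$ is an equivalence, so $Fr$ is an equivalence. By \ref{equiv} the first equation in \eqref{gen} has a unique solution $F'e_\sigma$, and it is invertible. Thus \eqref{rec} and \eqref{gen} assign exactly one value to each term. This proves uniqueness.

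For existence we check that this assignment respects the relations. For {\bf R1} this is the functoriality of $F$ and {\bf P1}, and for {\bf R4} it is \eqref{gen}. The equations {\bf R2} follow from the same laws in $\D$, since in the interchange law the two middle factors $\phi^{-1}$ and $\phi$ cancel. For {\bf R3}, let $x,y,z$ be the values of $\gamma,\delta,\zeta$. By the definition of $*_F$ and interchange,
\begin{align*}
(z*_Fy)*_Fx&=p\circ((z*y)*x)\circ p^{-1}, & F\id*_Fx&=u\circ(\id*x)\circ u^{-1},\\
z*_F(y*_Fx)&=q\circ(z*(y*x))\circ q^{-1}, & x*_FF\id&=v\circ(x*\id)\circ v^{-1}.
\end{align*}
After substituting these expressions and {\bf P2}, {\bf P3}, the factors $p,q,u,v$ cancel, and the three required equations become the naturality of $a$, $\lambda$, $\rho$ in $\D$.

So $F'$ is defined on the 2-cells of $\LL$. By \eqref{rec} it is functorial on hom-categories and satisfies {\bf P1}. Its axioms {\bf P2} and {\bf P3} are the same equations as those of $F$.
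\end{proof}

\begin{proposition}\label{transf}
Let $F,G\colon\LL\to\D$ be pseudofunctors. The components of any pseudonatural transformation $\theta\colon Fj\Rightarrow Gj$ form a pseudonatural transformation $F\Rightarrow G$.
\end{proposition}

\begin{proof}
Only {\bf T2} has to be proved. Write $A(\gamma)$ and $B(\gamma)$ for its two sides, and call a 2-cell $\gamma$ of $\LL$ \emph{good} if $A(\gamma)=B(\gamma)$. Each $j\mu$ is good by hypothesis. Since {\bf T2} is a naturality square, vertical composites and inverses of good 2-cells are good. It remains to treat horizontal composites and the $e_\sigma$.

For $\gamma\colon f\Rightarrow f'\colon X\to Y$ and $\delta\colon g\Rightarrow g'\colon Y\to Z$, consider the following diagram in the category $\D(FX,GZ)$.
\[
\xymatrix@C=8pc@R=2pc{
G(gf)\,\theta_X \ar[r]^{G(\delta*\gamma)*\theta_X} \ar[d]_{\phi^{-1}*\theta_X}
 & G(g'f')\,\theta_X \ar[d]^{\phi^{-1}*\theta_X}\\
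Gg\,Gf\,\theta_X \ar[r]^{G\delta*G\gamma*\theta_X} \ar[d]_{Gg*\theta_f}
 & Gg'\,Gf'\,\theta_X \ar[d]^{Gg'*\theta_{f'}}\\
Gg\,\theta_Y\,Ff \ar[r]^{G\delta*\theta_Y*F\gamma} \ar[d]_{\theta_g*Ff}
 & Gg'\,\theta_Y\,Ff' \ar[d]^{\theta_{g'}*Ff'}\\
\theta_Z\,Fg\,Ff \ar[r]^{\theta_Z*F\delta*F\gamma} \ar[d]_{\theta_Z*\phi}
 & \theta_Z\,Fg'\,Ff' \ar[d]^{\theta_Z*\phi}\\
\theta_Z\,F(gf) \ar[r]^{\theta_Z*F(\delta*\gamma)}
 & \theta_Z\,F(g'f')
}
\]
Displaying the associators of $\D$ would only insert commutative squares with invertible vertical sides. By {\bf T1}, the outer rectangle commutes exactly when $\delta*\gamma$ is good. The first and last squares commute by {\bf P1}. By interchange, the second and third squares are, respectively, the equations
\[
G\delta*A(\gamma)=G\delta*B(\gamma),\qquad A(\delta)*F\gamma=B(\delta)*F\gamma .
\]
Hence $\delta*\gamma$ is good if $\gamma$ and $\delta$ are.

Now take $\gamma=e_\sigma$ and $\delta=r$. The outer rectangle commutes because $r*e_\sigma=j\kappa_\sigma$, and the third square commutes because identities are good. All the vertical maps are invertible, so the second square commutes too, that is, $Gr*A(e_\sigma)=Gr*B(e_\sigma)$. As $Gr$ is an equivalence, $e_\sigma$ is good.
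\end{proof}

\begin{theorem}\label{Lloc}
The 2-functor $\C\mr{j}\LL$ is a strict localization of $\C$ at $\W$.
\end{theorem}

\begin{proof}
By \ref{Lbicat}, $j$ inverts $\W$, so $j^*$ lands in $\Hom_\W(\C,\D)$. It is bijective on objects by Proposition~\ref{functors}. It leaves the components of transformations and modifications unchanged. Therefore it is bijective on transformations by Proposition~\ref{transf}, and by \ref{hom} it is bijective on modifications and preserves all the structure strictly.
\end{proof}

\noindent{\bf The bicategory $\Ho$ and the 2-functor $\C\mr{i}\Ho$.}
From now on we assume that $\W$ also has the \emph{3 for 2} property: if $gf\cong h$ and two of $f,g,h$ belong to $\W$, then all three do. It follows that \emph{both arrows of any splitting belong to $\W$}. We recall the definitions of \cite{DDS}, writing out the associators and unitors.

\begin{definition}\label{hpy}
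Let $f,g\colon X\to Y$. A \emph{homotopy} $H=(w,d_0,d_1,\alpha,h,\eta,\eps)$ from $f$ to $g$ consists of arrows and 2-cells of $\C$
\[
\vcenter{\xymatrix{X\ar@<.7ex>[r]^{d_0}\ar@<-.7ex>[r]_{d_1} & V\ar[r]^h\ar[d]^w & Y\\ & Z}}
\qquad\qquad
\begin{array}{l}
\eta\colon f\Rightarrow hd_0,\\
\alpha\colon wd_0\Rightarrow wd_1,\\
\eps\colon hd_1\Rightarrow g,
\end{array}
\]
with $w\in\W$ and $\alpha$ invertible. Its \emph{value} under a pseudofunctor $F$ which inverts $\W$ is
\[
\widehat{FH}=F\eps\circ(Fh*_Fc)\circ F\eta,
\]
where $c\colon Fd_0\Rightarrow Fd_1$ is determined by $Fw*_Fc=F\alpha$. The value of a finite sequence $(H^n,\dots,H^1)$ of consecutive homotopies is $\widehat{FH^n}\circ\dots\circ\widehat{FH^1}$. Two sequences from $f$ to $g$ are in the same \emph{class} if they have the same value under every such $F$.
\end{definition}

\begin{para}\label{Hodef}
For $H$ as above, arrows $k\colon Y\to Y'$ and $\ell\colon X'\to X$, and a 2-cell $\mu\colon f\Rightarrow g$ of $\C$, there are homotopies
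\begin{align*}
k*H&=\bigl(w,\ d_0,\ d_1,\ \alpha,\ kh,\ a^{-1}\circ(k*\eta),\ (k*\eps)\circ a\bigr),\\
H*\ell&=\bigl(w,\ d_0\ell,\ d_1\ell,\ a\circ(\alpha*\ell)\circ a^{-1},\ h,\ a\circ(\eta*\ell),\ (\eps*\ell)\circ a^{-1}\bigr),\\
I^\mu&=\bigl(\id_X,\ \id_X,\ \id_X,\ \id_X*\id_X,\ g,\ \rho^{-1}\circ\mu,\ \rho\bigr).
\end{align*}
The objects and arrows of $\Ho$ are those of $\C$, and its 2-cells are the classes of sequences. Vertical composition is concatenation. Horizontal composition is determined by whiskering, which applies $k*(-)$ or $(-)*\ell$ to each member of a sequence. The map $i$ is the identity on objects and arrows and sends $\mu$ to the class of $I^\mu$. The identity 2-cells, associators and unitors are the images under $i$ of those of $\C$. We do not assume that these rules are well defined or that they give a bicategory, as this is part of Proposition~\ref{comparison}.
\end{para}

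\begin{para}\label{variants}
Definition~\ref{hpy} follows the introduction of \cite{DDS}. The formulation in \cite[\S3]{DDS} differs in three points, none of which changes the classes.

First, $\alpha$ is given there as a composite $\alpha_1^{-1}\circ\alpha_0$ of invertible 2-cells. Every $\alpha$ has this form, and the values depend only on the composite.

Second, $F$ is only asked to send $\W$ to \emph{quasiequivalences}, that is, to arrows for which composition on either side is full and faithful. Such an $F$ inverts $\W$. Indeed, for any splitting we have $Fr\,Fs\cong\id$, hence $Fr(Fs\,Fr)\cong Fr\,\id$, and hence $Fs\,Fr\cong\id$ because $r\in\W$. So $Fr$ and $Fs$ are equivalences, and {\bf S} applies.

Third, in \cite[Def.~3.23]{DDS} sequences are tested only against 2-functors. Since $j$ is a 2-functor, the next proof applies without change to this version too.
\end{para}

\begin{proposition}\label{comparison}
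The rules in \ref{Hodef} define a bicategory $\Ho$ and a 2-functor $i$. Taking values under $j$ is an isomorphism of bicategories $\Ho\to\LL$ which carries $i$ to $j$.
\end{proposition}

\begin{proof}
We compute in $\LL$, omitting $j$ in front of the 2-cells of $\C$. Put $|H|=\widehat{jH}$, so that
\begin{equation}\label{val}
|H|=\eps\circ(h*c)\circ\eta,\qquad\text{where}\quad w*c=\alpha .
\end{equation}
The 2-cell which plays the role of $c$ is $c$ itself for $k*H$, and the identity for $I^\mu$. For $H*\ell$ it is $c*\ell$, since $w*(c*\ell)=a\circ(\alpha*\ell)\circ a^{-1}$. Substituting in \eqref{val} and using the naturality of $a$, we get
\begin{equation}\label{ops}
|k*H|=k*|H|,\qquad |H*\ell|=|H|*\ell,\qquad |I^\mu|=j\mu .
\end{equation}

\emph{Every 2-cell of $\LL$ is the value of a sequence.} The values of sequences are closed under $\circ$. By \eqref{ops} they include each $j\mu$ and are closed under whiskering, and hence under $*$ by interchange. For a splitting $\sigma$ we have $r\in\W$, so
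\[
(r,\ sr,\ \id_Y,\ \kappa_\sigma,\ \id_Y,\ \lambda^{-1},\ \lambda)
\qquad\text{and}\qquad
(r,\ \id_Y,\ sr,\ \kappa_\sigma^{-1},\ \id_Y,\ \lambda^{-1},\ \lambda)
\]
are homotopies. By {\bf R4} and the naturality of $\lambda$, their values are $e_\sigma$ and $\bar e_\sigma$.

\emph{Two sequences are in the same class if and only if they have the same value under $j$.} The condition is necessary because $j$ inverts $\W$. Conversely, let $F$ invert $\W$, and let $F'$ be its extension from Proposition~\ref{functors}. Applying $F'$ to \eqref{val} gives $Fw*_FF'c=F\alpha$ and
\[
F'|H|=F\eps\circ(Fh*_FF'c)\circ F\eta=\widehat{FH}.
\]
So the value of a sequence under $F$ is the image by $F'$ of its value under $j$.

We have thus a bijection between the classes of sequences from $f$ to $g$ and the 2-cells $f\Rightarrow g$ of $\LL$. It takes concatenation to $\circ$, and by \eqref{ops} it takes the other rules in \ref{Hodef} to the corresponding structure of $\LL$ and $j$. All the assertions follow.
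\end{proof}

Theorem~\ref{Lloc} and Proposition~\ref{comparison} together give the theorem of Descotte, Dubuc and Szyld.

\begin{theorem}\label{main}
Let $\W$ be a family of arrows of a bicategory $\C$ which contains the identities and has the 3 for 2 property. If each arrow of $\W$ is isomorphic to a composite of split arrows of $\W$, then $\C\mr{i}\Ho$ is a strict localization of $\C$ at $\W$. \qed
\end{theorem}

\begin{appendices}

\section{On the presentation of the homotopy bicategory.}

We note two consequences of the proof. Neither is used above.

\begin{para}
The classes in Definition~\ref{hpy} are defined by quantifying over all bicategories, and \cite[Appendix~A]{DDS} raises the question of a syntactic description. Proposition~\ref{comparison} gives one under the hypotheses of Theorem~\ref{main}: two sequences are in the same class exactly when terms for their values in $\LL$ can be connected by finitely many applications of {\bf R1}--{\bf R4}.

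Such terms can be written explicitly. A decomposition of $w$ into split arrows of $\W$ provides an arrow $w'$ and mutually inverse terms $\iota\colon w'w\Rightarrow\id$ and $\iota^{-1}$. Whiskering $w*c=\alpha$ with $w'$ shows that the 2-cell $c$ in \eqref{val} is
\[
\lambda\circ(\iota*d_1)\circ a^{-1}\circ(w'*\alpha)\circ a\circ(\iota^{-1}*d_0)\circ\lambda^{-1}.
\]
\end{para}

\begin{para}
By Theorem~\ref{Lloc}, a strict localization exists without the 3 for 2 property. Its description by homotopies, however, can then fail. Let $\C$ be the category generated by $X\mr{s}Y\mr{r}X$ with $rs=\id_X$, regarded as a bicategory with only identity 2-cells, and let $\W=\{\id_X,\id_Y,s\}$. Condition {\bf S} holds. Every arrow of $\W$ is a monomorphism, so in any homotopy $d_0=d_1$ and $f=g$. Thus no sequence of homotopies connects $sr$ with $\id_Y$. Since $r$ is the only arrow $Y\to X$, the homotopies do not make $s$ an equivalence.
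\end{para}

\end{appendices}

\end{document}
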